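\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{\bf\Large A Dimension-Free Simes Inequality for Sequential Tests of
Arbitrarily Correlated Gaussian Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $k$ dependent data streams are monitored with always valid $p$-values, the
Simes, Hochberg, Hommel and Benjamini--Hochberg procedures are ordinarily
protected by a correction that grows with $k$. We show that no such correction
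is needed for Gaussian streams tested by likelihood ratios or their normal
mixtures. Whatever the number of streams, their correlation matrix and the
alternatives used, the level-$\alpha$ Simes test ever rejects a true global
null with probability at most $\alpha+C\alpha^{1+c}$, where $C,c>0$ are absolute
constants. We apply this inequality to bound the familywise error rate and the
false discovery rate uniformly over time and over $k$. Two examples show that
the remainder term cannot be deleted and that the false discovery bound is
sharp to first order.
\end{abstract}

\section{Introduction and background}\label{sec:intro}

In multi-arm trials and online experiments, many correlated data streams are
observed at once and the analyst looks at the results whenever it is convenient.
The usual tool for a single stream is the always valid $p$-value, the reciprocal
of the running maximum of a likelihood ratio or mixture likelihood ratio
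(Robbins, 1970; Johari et al., 2022). These $p$-values can only decrease, so
multiple testing procedures built on them never have to withdraw a discovery.
The error rates of the Hochberg (1988), Hommel (1988) and Benjamini--Hochberg
(1995; BH) procedures are all governed by the size of Simes' (1986) test on the
true hypotheses. Under arbitrary dependence the classical bound on this size is
$\alpha\sum_{r\le k}1/r$ (Hommel, 1983; Benjamini and Yekutieli, 2001). It is
natural to ask whether any dependence on $k$ is necessary in the basic model of
normal observations with an unknown correlation matrix.

We prove that it is not. Theorem~\ref{thm:main} bounds the size by
$\alpha+C\alpha^{1+c}$, uniformly in $k$, in the correlation matrix, in the time
scales of the individual tests and in the length of monitoring. In particular,
the worst-case size divided by $\alpha$ tends to $1$ as $\alpha\to0$. To our
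knowledge no bound free of $k$ was previously available in this setting, even
with a constant larger than $1$.

Section~\ref{sec:main} states and proves the inequality. Section~\ref{sec:apps}
applies it to the familywise error rate (FWER) and the false discovery rate
(FDR). Section~\ref{sec:ex} contains two examples on sharpness, and
Section~\ref{sec:disc} describes what is left open. We first review the closest
earlier work.

The harmonic correction was carried over to dependent streams by Bartroff and
Song (2020) and Johari et al.\ (2022); see also Hankin and Bartroff (2024).
Bartroff and Song raised the problem of removing it for dependent streams. The
e-BH procedure needs no correction when applied to the \emph{current} values of
test martingales (Wang and Ramdas, 2022; Wang et al., 2025), but it then
discards evidence accumulated earlier. Tavyrikov et al.\ (2025) argued for
running maxima and showed that the uncorrected procedure can exceed its level.
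They restored control with adjusters, and found an appreciable loss of power in
simulations of correlated normal streams, the model studied here. A sequel
(arXiv:2612.26661) shows that for general test martingales in a common
filtration the size of Simes' test can reach $4\alpha/3$ when $k=2$ and
$\min(1,2.1\alpha)$ when $k=200$, and it gives restrictions on the dependence
under which no correction is needed.

For a single Gaussian vector, Su (2018) asked whether the FDR of BH tends to
zero with $\alpha$ uniformly over dimension and covariance. Wei (2026) answered
this by bounding the size of Simes' test by $e\alpha$ for two-sided tests and
$2e\alpha$ for one-sided tests. Sharper results with fixed dimension or
restricted correlations are due to Zhang (2026) and Lyu and Wang (2026). Wei's
proof uses the fact that making one statistic more extreme moves the data along
a fixed line. This fails for streams, because raising a boundary lengthens the
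time over which the data are tilted. We share with Wei the use of a smoothed
exceedance count and of convexity, and the telescoping sums below go back to
Benjamini and Yekutieli (2001). The main new step is to cut the data into
independent shorter copies, which prevents one stream from being charged for
rejections on many different time scales.

\section{A Simes inequality for correlated data streams}\label{sec:main}

Let $W$ be a standard Brownian motion in $\mathbb R^d$ and let $e_1,\ldots,e_k$
be arbitrary unit vectors. The data streams are
\[
X_i(t)=\mu_it+\langle e_i,W(t)\rangle,\qquad t\ge0,\quad i=1,\ldots,k.
\]
At integer times these are the partial sums of i.i.d.\ normal vectors with mean
$\mu$ and an arbitrary, possibly singular, correlation matrix. Stream $i$ is
tested with
\[
L_i(t)=\int \exp\{\theta X_i(t)-\theta^2t/2\}\,F_i(d\theta),\qquad
p_i(t)=1\big/\sup_{s\le t}L_i(s).
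\]
Each $F_i$ is of one of the following two types, and both types may occur in the
same problem.
\begin{enumerate}[(a)]
\item $F_i$ is a point mass at some $\theta_i\ne0$, and the hypothesis is
$H_i:\theta_i\mu_i\le0$.
\item $F_i=N(0,v_i)$ for some $v_i>0$, and the hypothesis is $H_i:\mu_i=0$.
\end{enumerate}
In case (b),
$\log L_i(t)=v_iX_i(t)^2/\{2(1+v_it)\}-\frac12\log(1+v_it)$.
Observing a stream only at discrete times can only increase $p_i(t)$, so all our
upper bounds cover that case as well.

Throughout this section $\mu=0$. We write $L_i(t;\omega)$ for the statistic
computed from a path $\omega$ in place of $W$, and put
$\ell_i(\omega)=\sup_{t\ge0}\log L_i(t;\omega)$. Since $L_i$ is a continuous
martingale tending to $0$, the supremum $\ell_i(W)$ is attained and is standard
exponential. For weights $w_i\ge0$ with total $|w|=\alpha$, define
\[
\Lambda_a=e^a\sum_{i=1}^k w_i\ind\{\ell_i\ge a\},\qquad a\in\mathbb R .
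\]
We call $a$ a \emph{level}. Simes' test rejects at time $t$ if, for some $r$, at
least $r$ of the $p_i(t)$ are at most $r\alpha/k$. In that case $\Lambda_a\ge1$
with $w_i=\alpha/k$ and $a=\log\{k/(r\alpha)\}$.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that, for all $k$, all unit vectors
$e_i$, all $F_i$ of types (a) and (b), and all weights with total $\alpha$,
\begin{equation}\label{main}
P(\Lambda_a\ge1\text{ for some }a\ge0)\le\alpha+C\alpha^{1+c}.
\end{equation}
In particular, the probability that the level-$\alpha$ Simes test ever rejects
is at most $\alpha+C\alpha^{1+c}$.
\end{theorem}

The proof divides the levels into the \emph{blocks} $\mB_j=[2^j,2^{j+1})$,
$j\ge0$. Section~\ref{sec:drift} expresses the contribution of one stream to a
rejection through a drifted path. Sections~\ref{sec:point} and~\ref{sec:normal}
show that the expected number of blocks in which $\Lambda$ is large is
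$O(\alpha)$. Section~\ref{sec:proof} uses this to obtain the leading constant
$1$. From now on $C$ and $c$ denote positive absolute constants that may change
from line to line.

\subsection{Adding a drift}\label{sec:drift}

Fix $\eta\in(0,1/2]$, let $\phi(x)=\min(1,e^{x/\eta})$, and smooth $\Lambda$ to
\[
K_a(\omega)=K_a[w](\omega)=e^a\sum_i w_i\,\phi(\ell_i(\omega)-a).
\]
Then $\Lambda_a\le K_a\le\alpha e^a$, the function $e^{-a}K_a$ is nonincreasing
in $a$, and $K_a$ is nondecreasing in $\eta$. Also,
\begin{equation}\label{average}
K_a=\frac1\eta\int_0^\infty e^{-(1/\eta-1)r}\Lambda_{a-r}\,dr .
\end{equation}

Under an auxiliary law $\hP$, draw an index $I$ with probabilities $w_i/\alpha$,
draw $\theta$ from $F_I$, and set $u=\theta e_I$. Independently, let $\beta$ be
a standard Brownian motion in $\mathbb R^d$ and let $R$ be exponential with rate
$1/\eta-1$. Define
\[
\beta^s(t)=\beta(t)+u\min(s,t),\qquad
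\sigma(b)=\inf\{t\ge0:\log L_I(t;\beta^\infty)\ge b\},\qquad s_a=\sigma(a-R).
\]
The times $s_a$ are almost surely finite and are nondecreasing in $a$. The first
lemma is a form of Wald's likelihood ratio identity (Siegmund, 1985).

\begin{lemma}\label{lem:wald}
For every level $a$ and every measurable $\Phi\ge0$,
\[
E[K_a(W)\Phi(W)]\le\frac{\alpha}{1-\eta}\,\hE\,\Phi(\beta^{s_a}).
\]
\end{lemma}

\begin{proof}
Let $b>0$ and let $\tau$ be the first time at which $L_i=e^b$. On
$\{\tau<\infty\}=\{\ell_i\ge b\}$, the likelihood ratio up to time $\tau$ of
$\beta^\infty$ given $I=i$, with respect to $W$, is $L_i(\tau)=e^b$. After the
hitting time, both $W$ and $\beta^{\sigma(b)}$ continue as independent standard
Brownian motions. Hence
\begin{equation}\label{wald}
E[e^b\ind\{\ell_i\ge b\}\Phi(W)]=\hE[\Phi(\beta^{\sigma(b)})\mid I=i].
\end{equation}
For $b\le0$ we have $\sigma(b)=0$, and \eqref{wald} holds with ``$\le$''. Sum
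with the weights $w_i$ and use \eqref{average}.
\end{proof}

Lengthening the drift can lower the statistics of other streams. The next lemma
bounds this loss by quantities computed from the undrifted path. Write
$\ell_i(s)=\ell_i(\beta^s)$ and $x_i(s)=(\ell_i(0)-\ell_i(s))_+$.

\begin{lemma}\label{lem:loss}
Almost surely each $\ell_i(s)$ is locally Lipschitz in $s$, and the following
hold.
\begin{enumerate}[(i)]
\item $K_a(\beta^s)\le K_a(\beta)+K_a(\beta^{s'})$ whenever $0<s\le s'$.
\item For almost every $s>0$,
\[
-\frac{d}{ds}\min\{K_a(\beta^s),2\}\le\frac1{\eta s}\sum_{n\ge1}
\min\big\{2n,\;e^{1-n}K_{a+n-1}[w^{n,s}](\beta)\big\},
\]
where $w^{n,s}_i=w_ix_i(s)\ind\{\ell_i'(s)<0,\ n-1<x_i(s)\le n\}$.
\item If $F_i$ is a point mass and $\ell_i'(s)<0$, then $x_i(s)=\kappa_is$,
where $\kappa_i=(-\theta_i\langle u,e_i\rangle)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $\log L_i(t)$ with respect to $X_i(t)$ is $\theta_i$ or
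$v_iX_i(t)/(1+v_it)$. Along $\beta^s$ it is bounded uniformly in $t$ and in
bounded ranges of $s$, which gives the Lipschitz property.

Let $0<s\le s'$ and let $t$ attain the supremum $\ell_i(s)$. If $t\le s$, then
$\ell_i(s')\ge\ell_i(s)$. If $t>s$, the function $f(y)=\log L_i(t;\beta^y)$ is
convex on $[0,t]$. It satisfies $f(0)\le\ell_i(0)$, $f(s)=\ell_i(s)$ and
$f(\min(s',t))\le\ell_i(s')$. In both cases
\[
\ell_i(s')\ge\ell_i(s)-\frac{s'-s}{s}\,x_i(s).
\]
It follows that $\ell_i(s)\le\max\{\ell_i(0),\ell_i(s')\}$, which gives (i), and
that $-s\ell_i'(s)\le x_i(s)$.

Since $\log\phi$ is nondecreasing and $(1/\eta)$-Lipschitz,
\[
-\frac{d}{ds}K_a(\beta^s)\le\frac{e^a}{\eta s}\sum_{n\ge1}\sum_i
w^{n,s}_i\phi(\ell_i(s)-a).
\]
We need only consider $s$ with $K_a(\beta^s)<2$. Because $w_i^{n,s}\le nw_i$,
the $n$th inner sum multiplied by $e^a$ is at most $2n$. It is also at most
$e^{1-n}K_{a+n-1}[w^{n,s}](\beta)$, because $\ell_i(s)\le\ell_i(0)-(n-1)$ for
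the streams it involves. This proves (ii).

In (iii), $\ell_i'(s)<0$ forces $\kappa_i>0$ and $t>s$. Therefore
$\ell_i(0)\ge f(0)=\ell_i(s)+\kappa_is$. The reverse inequality holds because
$\ell_i(\cdot)$ is $\kappa_i$-Lipschitz.
\end{proof}

A block of levels corresponds to a bounded range of drift times on the
logarithmic scale.

\begin{lemma}\label{lem:window}
Let $b\ge1/2$ and condition on $I$. Outside an event of probability at most
$Ce^{-cb}$ we have $\sigma(4b)\le128\,\sigma(b)$ and, if $F_I$ is a point mass,
\[
b\le|u|^2\sigma(b)\le|u|^2\sigma(4b)\le16b.
\]
\end{lemma}

\begin{proof}
For a point mass, $\log L_I(t;\beta^\infty)=W_0(|u|^2t)+|u|^2t/2$ with $W_0$ a
standard Brownian motion. The two outer inequalities can fail only if
$\sup_{t\le b}W_0(t)\ge b/2$ or $W_0(16b)<-4b$. These events have probabilities
at most $e^{-b/8}$ and $e^{-b/2}$.

For a normal mixture, rescale time so that $v_I=1$, and let
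$X(t)=W_0(t)+\theta t$ with $\theta\sim N(0,1)$. The event $\sigma(b)<1$
requires $\sup_{t\le1}X(t)^2\ge2b$ and so has probability at most $Ce^{-cb}$.
Otherwise put
\[
V=1+\sigma(b),\qquad z=X(\sigma(b))/\sqrt V,\qquad t'=64V-1\le128\,\sigma(b).
\]
Then $z^2/2=b+\frac12\log V\ge b$. The posterior mean $X(t)/(1+t)$ is a Brownian
motion run with the clock $1-1/(1+t)$. Hence, given the path of $X$ up to
$\sigma(b)$, we have $X(t')/\sqrt{1+t'}=8(z+\zeta)$ with $\zeta\sim N(0,63/64)$.
Except with probability $2e^{-b/4}$ we have $|\zeta|\le|z|/2$, and then
\[
\log L_I(t')=32(z+\zeta)^2-z^2/2+b-\log8\ge16b-\log8\ge4b.\qedhere
\]
\end{proof}

Let $T_j$ be the event that $R\le2^{j-1}$ and the conclusions of
Lemma~\ref{lem:window} hold with $b=2^{j-1}$. Then
\begin{equation}\label{typical}
\hP(T_j^c\mid I)\le Ce^{-c2^j},\qquad\text{and on }T_j,\quad
0<\sigma(2^{j-1})\le s_a\le\sigma(2^{j+1})\ \text{ for all }a\in\mB_j.
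\end{equation}

\subsection{Counting blocks: point alternatives}\label{sec:point}

For a nonnegative random function $Z=(Z_a)$, let $N_\lambda(Z)$ be the number of
blocks $\mB_j$ in which $Z_a>\lambda$ for some $a$. We call $Z$
\emph{$A$-sparse} if
\[
E\,N_\lambda(Z)\le A\alpha/\lambda\qquad\text{for all }\lambda\ge A\alpha .
\]
``Sparse'' alone means $A$-sparse for an absolute constant $A$.

\begin{proposition}\label{prop:point}
If every $F_i$ is a point mass, then $\Lambda$ is sparse.
\end{proposition}

\begin{proof}
Take $\eta=1/2$ and let $M[w]=\sup_{a\ge0}K_a[w]$. With the streams held fixed,
define
\[
C_*=\sup_{w\ne0}P(M[w]>1)/|w| .
\]
Since $M[w]\le\sum_iw_ie^{\ell_i}$, we have $C_*\le k$. We will prove an
estimate involving $C_*$ and deduce from it that $C_*$ is bounded by an absolute
constant.

Suppose $\alpha=|w|\le1/32$. Let $g(x)=(\min(x,2)-1)_+$ and
\[
G_j(\omega)=\max_{a\in\mB_j\cap\mathbb Z}g(K_a(\omega)),\qquad
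P_j=E\,G_j(W)^2,\qquad\Gamma=\sum_{j\ge0}P_j .
\]
If $K_a>1$ then $\max_i\ell_i>a/2$. Hence $P_j\le ke^{-2^{j-1}}$ and
$\Gamma<\infty$. Steps 1--4 show that
\begin{equation}\label{Gamma}
\Gamma\le C_1\alpha(1+C_*\alpha)
\end{equation}
for an absolute constant $C_1$. Under $\hP$ we work conditionally on $I$, so
that $u$ is fixed, and we put $t_j=2^j/|u|^2$. All constants are uniform in $I$.

\medskip\noindent\emph{Step 1: the total loss is square summable.}
Define the nonrandom weights
$\bar w_i^{n,s}=w_i\kappa_is\,\ind\{n-1<\kappa_is\le n\}$. They dominate
$w_i^{n,s}$ by Lemma~\ref{lem:loss}(iii), and
$\int_0^\infty|\bar w^{n,s}|\,ds/s\le\alpha$ for each $n$. Let
\[
\rho(s)=\sum_{n\ge1}\min\{2n,\;e^{1-n}M[\bar w^{n,s}](\beta)\},\qquad
D_j=2\int_{t_{j-1}}^{t_{j+7}}\rho(s)\,\frac{ds}{s}.
\]
By the definition of $C_*$, the $n$th term of $\rho(s)$ has second moment at
most $4ne^{1-n}C_*|\bar w^{n,s}|$. The Cauchy--Schwarz inequality with weights
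$n^{-2}$ gives $\hE\int_0^\infty\rho(s)^2\,ds/s\le CC_*\alpha$. The intervals
defining the $D_j$ have bounded logarithmic length and bounded overlap, so
\begin{equation}\label{D}
\hE\sum_jD_j^2\le CC_*\alpha .
\end{equation}
By Lemma~\ref{lem:loss}(ii), for every $a\ge0$ and $0<s\le s'$,
\begin{equation}\label{drop}
g(K_a(\beta^s))-g(K_a(\beta^{s'}))\le2\int_s^{s'}\rho(y)\,\frac{dy}{y}.
\end{equation}
The same bound holds for a maximum over any set of levels. Put
$f_j(\beta)=(G_j(\beta^{t_{j+3}})-D_j)_+\in[0,1]$. Then
\begin{equation}\label{sandwich}
G_j(\beta^s)\le f_j+2D_j\ \text{ on }[t_{j-1},t_{j+3}],\qquad
G_j(\beta^s)\ge f_j\ \text{ on }[t_{j+3},t_{j+7}].
\end{equation}

\medskip\noindent\emph{Step 2: shorter copies of the data.}
For $m\ge0$, take auxiliary independent standard Brownian motions
$\xi_{m,1},\ldots,\xi_{m,2^m}$ in $\mathbb R^d$ with average $\bar\xi_m$. For a
path $\omega$ set
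\[
\omega_{m,h}(t)=2^{-m}\omega(2^mt)+\xi_{m,h}(t)-\bar\xi_m(t),\qquad
h=1,\ldots,2^m .
\]
This is Gaussian data thinning (see Neufeld et al., 2024) combined with a time
change. Comparing covariances shows that, if $\omega$ is a standard Brownian
motion, then for each fixed $m$ the $\omega_{m,h}$ are independent standard
Brownian motions. The construction does not involve $u$, and
\begin{equation}\label{copies}
(\beta^s)_{m,h}=(\beta_{m,h})^{s/2^m}.
\end{equation}
Define
\[
Y_J(\omega)=\sum_{m=0}^{J-4}2^{-m}\sum_{h=1}^{2^m}G_{J-4-m}(\omega_{m,h})^2,
\]
where an empty sum is zero. We have $EY_J(W)\le\Gamma$. The $m$th term has
variance at most $2^{-m}P_{J-4-m}$, so Minkowski's inequality and
Cauchy--Schwarz give
\begin{equation}\label{var}
\var Y_J(W)\le4\sum_{m=0}^{J-4}2^{-m/2}P_{J-4-m}.
\end{equation}
These variances sum over $J$ to at most $16\Gamma$. By Chebyshev's inequality,
\begin{equation}\label{discard}
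\sum_JP(Y_J(W)>\Gamma+6)\le\Gamma/2 .
\end{equation}

Let $Y_J^-$ be defined like $Y_J(\beta)$, with $f_j$ in place of $G_j$. If
$s\in[t_{J-1},t_{J+3}]$ and $j=J-4-m$, then $s/2^m\in[t_{j+3},t_{j+7}]$. Hence
\eqref{sandwich} and \eqref{copies} imply
\begin{equation}\label{Yminus}
Y_J(\beta^s)\ge Y_J^-\qquad\text{for all }s\in[t_{J-1},t_{J+3}].
\end{equation}

\medskip\noindent\emph{Step 3: one block.}
For an integer $a\in\mB_J$, let $\gamma_a(\omega)$ be the maximum of
$g(K_b(\omega))$ over the integers $b\in[2^J,a]$, and put $\gamma_{2^J-1}=0$.
The increments $\Delta_a=\gamma_a^2-\gamma_{a-1}^2$ are nonnegative, sum to
$G_J^2$, and vanish unless $K_a>1$. Thus $\Delta_a\le K_a\Delta_a$. Applying
Lemma~\ref{lem:wald} conditionally on the $\xi_{m,h}$ gives
\begin{equation}\label{PJ}
P_J\le P(Y_J(W)>\Gamma+6)+2\alpha\,\hE\,U_J,\qquad
U_J=\sum_a\Delta_a(\beta^{s_a})\ind\{Y_J(\beta^{s_a})\le\Gamma+6\}.
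\end{equation}
In this step sums over $a$ run over $\mB_J\cap\mathbb Z$, and $a^*$ is the
largest such level. We always have $U_J\le2^J$.

On $T_J$ all the $s_a$ lie in $[t_{J-1},t_{J+3}]$, so by \eqref{sandwich} every
$\gamma_a(\beta^s)$ that occurs is at most $S=f_J+2D_J$. Summation by parts and
\eqref{drop} give
\[
\sum_a\Delta_a(\beta^{s_a})=\gamma_{a^*}(\beta^{s_{a^*}})^2+
\sum_{a<a^*}\big\{\gamma_a(\beta^{s_a})^2-\gamma_a(\beta^{s_{a+1}})^2\big\}
\le S^2+2SD_J\le4f_J^2+16D_J^2 .
\]
Together with \eqref{Yminus}, this yields
\begin{equation}\label{UJ}
U_J\le4f_J^2\ind\{Y_J^-\le\Gamma+6\}+16D_J^2+2^J\ind_{T_J^c}.
\end{equation}

\medskip\noindent\emph{Step 4: summing over blocks.}
Let $q_j=\hE f_j^2\in[0,1]$ and $Q_J=\sum_{j\le J}q_j$, with $Q_J=0$ for $J<0$.
Then $\hE Y_J^-=Q_{J-4}$, and the variance of $Y_J^-$ satisfies \eqref{var} with
$q$ in place of $P$. The indices $J$ with $Q_{J-4}<\Gamma+7$ form an initial
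segment, over which $\sum q_J\le\Gamma+11$.

For an integer $n\ge1$, the indices $J$ with $n\le Q_{J-4}-\Gamma-6<n+1$ form an
interval. Over this interval $\sum_Jq_{J-4-m}\le m+2$, since each $q_j\le1$. By
Chebyshev's inequality, the sum of $\hP(Y_J^-\le\Gamma+6)$ over the interval is
at most $4n^{-2}\sum_m2^{-m/2}(m+2)$. Summing over $n$,
\[
\sum_J\hE\big[f_J^2\ind\{Y_J^-\le\Gamma+6\}\big]\le\Gamma+C .
\]
Now sum \eqref{PJ} over $J$, using \eqref{typical}, \eqref{D}, \eqref{discard}
and \eqref{UJ}. The result is
\[
\Gamma\le\Gamma/2+2\alpha(4\Gamma+C+CC_*\alpha).
\]
Since $\Gamma<\infty$ and $8\alpha\le1/4$, this proves \eqref{Gamma}.

\medskip\noindent\emph{Step 5: bounding $C_*$.}
If $a\in\mB_j$ and $K_a>2e$, then $K_{\lfloor a\rfloor}>2$ and so $G_j=1$.
Suppose $|w|\le1/(64e)$. Levels $a<1$ then have $K_a[w]<1$, and \eqref{Gamma}
applied to $2ew$ gives
\[
P(M[w]>1)\le2eC_1|w|(1+2eC_*|w|).
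\]
Weights with $|w|>2/C_*$ give a ratio below $C_*/2$, so they do not affect the
supremum defining $C_*$. Hence either $C_*<128e$ or $C_*\le2eC_1(1+4e)$.
Finally, apply \eqref{Gamma} to $2ew/\lambda$ and use $\Lambda\le K$. This gives
$EN_\lambda(\Lambda)\le C\alpha/\lambda$ for $\lambda\ge64e\alpha$.
\end{proof}

Proposition~\ref{prop:point} extends, with the same constant, from finitely many
streams to any finite measure on the pairs $(\theta,e)$ with $\theta\ne0$. To
see this, replace the measure by empirical measures of the same total mass. For
a fixed path, choose one level with $\Lambda_a>\lambda$ in each block that has
one. The law of large numbers at these levels shows that the lower limit of the
empirical counts is at least $N_\lambda(\Lambda)$, and Fatou's lemma applies.

\subsection{Counting blocks: normal mixtures}\label{sec:normal}

Sparseness is preserved by summable shifts of the level.

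\begin{lemma}\label{lem:transfer}
Let $Z^{(m)}$, $m\ge0$, be $A$-sparse with $Z^{(m)}_b\le A\alpha$ for $b<1$.
Suppose that, for $a\ge1$,
\[
Z_a\le A\sum_{m\ge0}e^{-m/4}\sup\{Z_b^{(m)}:|b-a|\le m+3+a/2\}.
\]
Then $Z$ is $A'$-sparse, where $A'$ depends only on $A$.
\end{lemma}

\begin{proof}
If $Z_a>\lambda$, then for some $m$ and some $b$ in the stated range we have
$Z_b^{(m)}>\lambda_m:=(1-e^{-1/8})\lambda e^{m/8}/A$. If $\lambda/\alpha$ is
large enough, then $\lambda_m\ge A\alpha$, and so $b\ge1$. Moreover either
$b/3\le a\le3b$ or $a\le6(m+3)$. Each block of values of $b$ therefore accounts
for at most $C(m+1)$ blocks of values of $a$. Thus
$N_\lambda(Z)\le C\sum_m(m+1)N_{\lambda_m}(Z^{(m)})$, and taking expectations
completes the proof.
\end{proof}

\begin{proposition}\label{prop:all}
For any $F_i$ of types (a) and (b), $\Lambda$ is sparse. So is
\begin{equation}\label{Z}
Z_a=\sup_{n\ge1}e^{(1-n)/2}\bar K_{a+n-1},
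\end{equation}
where $\bar K$ denotes $K$ with $\eta=1/2$.
\end{proposition}

\begin{proof}
A sum of two sparse functions is sparse, so for the first claim we may assume
that all streams are of type (b). Consider one stream, and rescale its time so
that $v_i=1$. Suppose that $\log L_i(t)=a\ge1$ at some time $t$. Put
\[
V=1+t,\qquad\hat\theta=X_i(t)/V,\qquad H=V\hat\theta^2/2,\qquad
m=\big\lfloor|\log|\hat\theta||\big\rfloor,\qquad h_m=a+\tfrac12\log a+m .
\]
Then $H=a+\frac12\log V\ge a$ and $V=2H/\hat\theta^2$, so
$H\ge a+\frac12\log a-\log|\hat\theta|$. The inequality
$y^2/8-\log y\ge|\log y|-2$, valid for $y>0$, gives
$H+\hat\theta^2/8\ge h_m-2$. Whenever
$|\theta/\hat\theta-1|\le1/(2\sqrt{h_m})$, it follows that
\[
\theta X_i(t)-\frac{\theta^2t}{2}
=H\Big\{1-\Big(\frac{\theta}{\hat\theta}-1\Big)^2\Big\}+\frac{\theta^2}2
\ge\Big(1-\frac1{4h_m}\Big)\Big(H+\frac{\hat\theta^2}8\Big)\ge h_m-3 .
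\]
These $\theta$ form a set of $d\theta/|\theta|$-measure at least $h_m^{-1/2}$.
The set lies in $\Theta_m=\{\theta:m-2\le|\log|\theta||\le m+2\}$, which has
measure at most $16$.

Let $\Lambda^{(m)}$ be the statistic obtained by replacing each stream $i$ with
the point alternatives $\sqrt{v_i}\,\theta$, $\theta\in\Theta_m$, weighted by
$w_i\,d\theta/|\theta|$. Its total mass is at most $16\alpha$, so it is sparse
by Proposition~\ref{prop:point} and the remark following it. Since
$e^a\sqrt{h_m}\le e^{h_m-m}\sqrt{m+2}$, we have shown that
\[
\Lambda_a\le\sum_{m\ge0}e^{3-m}\sqrt{m+2}\;\Lambda^{(m)}_{h_m-3},\qquad a\ge1 .
\]
Lemma~\ref{lem:transfer} gives the first claim. By \eqref{average},
$\bar K_a=2\int_0^\infty e^{-r}\Lambda_{a-r}\,dr$. Hence
$Z_a\le C\sum_{m\ge0}e^{-m/4}\sup_{|b-a|\le m+1}\Lambda_b$, and
Lemma~\ref{lem:transfer} gives the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

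We may assume that $\alpha$ is smaller than any convenient absolute constant.
Let $A$ be a sparseness constant for $Z$ in \eqref{Z}, and assume
$\eps:=A\alpha\le1/4$. Let $\eta\le1/8$, to be chosen at the end, and restrict
levels to the grid $\{0,\eta,2\eta,\ldots\}$. Note that $K_a\le Z_a$. Put
\[
\psi(x)=\min\{1,(x-1+2\eta)_+/\eta\},\qquad
\Delta_a=\psi\big(\max_{b\le a}K_b\big)-\psi\big(\max_{b<a}K_b\big),
\]
where an empty maximum is zero. If $\Lambda\ge1$ at some nonnegative real level,
then $K\ge e^{-\eta}\ge1-\eta$ at a grid level, and so $\sum_a\Delta_a=1$. If
$\Delta_a>0$, then $K_a=\max_{b\le a}K_b>1-2\eta$, and in particular
$a>\log\{1/(2\alpha)\}$.

Write $N(\omega)=N_{1/4}(Z(\omega))$. By Proposition~\ref{prop:all},
$P(N(W)>1/\eta)\le C\alpha\eta$. Lemma~\ref{lem:wald} now bounds the left side
of \eqref{main} by
\begin{equation}\label{reduce}
C\alpha\eta+\frac{\alpha\,\hE U}{(1-\eta)(1-2\eta)},\qquad
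U=\sum_a\Delta_a(\beta^{s_a})\ind\{N(\beta^{s_a})\le1/\eta\}.
\end{equation}
Only blocks with $2^{j+1}>\log\{1/(2\alpha)\}$ contribute to $U$, and $\mB_j$
contains at most $2^{j+1}/\eta$ grid levels. By \eqref{typical}, the blocks for
which $T_j$ fails contribute at most $C\alpha^c/\eta$ to $\hE U$.

Take any finite list $a_1<\cdots<a_p$ of levels that have positive terms in $U$
and lie in blocks for which $T_j$ holds. Let $\mJ$ be the set of indices of
these blocks, and write $y_r=s_{a_r}$ and $Z_j^*=\sup_{a\in\mB_j}Z_a(\beta)$. We
have
$\Delta_{a_r}(\beta^{y_r})\le\psi(K_{a_r}(\beta^{y_r}))-\psi(K_{a_{r-1}}(\beta^{y_r}))$,
where the last term is omitted for $r=1$. Therefore
\[
\sum_{r=1}^p\Delta_{a_r}(\beta^{y_r})\le1+\sum_{r<p}d_r,\qquad
d_r=\psi(K_{a_r}(\beta^{y_r}))-\psi(K_{a_r}(\beta^{y_{r+1}})).
\]

Suppose first that $a_r$ and $a_{r+1}$ are both in $\mB_j$. For $a\in\mB_j$, the
sum in Lemma~\ref{lem:loss}(ii) is at most
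\[
\sum_{n\ge1}n\min\{2,e^{(1-n)/2}Z_j^*\}\le C\sqrt{Z_j^*}.
\]
Hence $d_r\le C\eta^{-2}\sqrt{Z_j^*}\,\log(y_{r+1}/y_r)$. On $T_j$ these
logarithms add up to at most $\log128$.

If instead $a_r$ is the last listed level in $\mB_j$, then
Lemma~\ref{lem:loss}(i) gives
$d_r\le\eta^{-1}\min\{1,K_{a_r}(\beta)\}\le\eta^{-1}\sqrt{Z_j^*}$. Combining the
two cases,
\begin{equation}\label{line}
\sum_{r=1}^p\Delta_{a_r}(\beta^{y_r})\le1+C\eta^{-2}\sum_{j\in\mJ}\sqrt{Z_j^*}.
\end{equation}

If $a_r\in\mB_j$ and $Z_j^*\le\eps$, then Lemma~\ref{lem:loss}(i) shows that
\[
K_{a_r}(\beta^{y_p})\ge K_{a_r}(\beta^{y_r})-K_{a_r}(\beta)>\tfrac34-\tfrac14 .
\]
The block $\mB_j$ is therefore counted by $N(\beta^{y_p})$, which is at most
$1/\eta$. Consequently
\[
\sum_{j\in\mJ}\sqrt{Z_j^*}\le\frac{\sqrt\eps}{\eta}
+\sum_{j\ge0}\sqrt{Z_j^*}\,\ind\{Z_j^*>\eps\}.
\]
The right side does not depend on the list. By sparseness, its last sum has
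expectation
\[
\sqrt\eps\,EN_\eps(Z)+\int_\eps^\infty\frac{EN_\lambda(Z)}{2\sqrt\lambda}\,d\lambda
\le\frac{2A\alpha}{\sqrt\eps}=2\sqrt{A\alpha}.
\]
Taking the supremum over finite lists in \eqref{line}, we obtain
\[
\hE U\le1+C\eta^{-3}\sqrt\alpha+C\alpha^c/\eta .
\]
With $\eta=\alpha^{\min(1/8,\,c/2)}$, the bound \eqref{reduce} becomes
\eqref{main}. \qed

\section{Applications of this inequality}\label{sec:apps}

Now let $\mu$ be arbitrary, and let $\mathcal T$ be the set of indices of true
hypotheses. Each stream may be sampled, paused or dropped according to any rule.
At each analysis the procedure is applied to the current values
$p_1(t_1),\ldots,p_k(t_k)$. For $i\in\mathcal T$, replacing $\mu_i$ by $0$ can
only increase $L_i$, and so
\begin{equation}\label{dominate}
p_i(t)\ge e^{-\ell_i(W)}\qquad\text{for all }t .
\end{equation}
The results below use nothing about the remaining streams.

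\subsection{Familywise error rate}

Hommel's procedure is the closure of Simes' test (Marcus et al., 1976), and
Hochberg's procedure rejects a subset of its rejections. For monotone procedures
such as these it is enough to control the single step at which only the true
hypotheses remain. This is the rejection principle of Goeman and Solari (2010),
given for data streams by Bartroff and Song (2016). Theorem~\ref{thm:main}
supplies the bound for that step.

\begin{corollary}\label{cor:fwer}
The probability that the level-$\alpha$ Hommel or Hochberg procedure rejects a
true hypothesis at any analysis is at most $\alpha+C\alpha^{1+c}$.
\end{corollary}

\begin{proof}
Such a rejection requires Simes' test to reject $\bigcap_{i\in\mathcal T}H_i$.
Use \eqref{dominate} and apply Theorem~\ref{thm:main} to the streams in
$\mathcal T$, with weights $\alpha/|\mathcal T|$.
\end{proof}

\subsection{False discovery rate}

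Let $\mathrm{FDP}^*$ be the supremum, over all analyses, of the false discovery
proportion of the level-$\alpha$ BH procedure. Its expectation bounds the FDR at
every stopping time, and also the FDR-sup of Tavyrikov et al.\ (2025). The proof
of the next result is the linking argument of Su (2018).

\begin{corollary}\label{cor:fdr}
Let $\alpha_0=\alpha|\mathcal T|/k>0$. Then
\[
E\,\mathrm{FDP}^*\le\alpha_0\{\log(1/\alpha_0)+C\}.
\]
\end{corollary}

\begin{proof}
Form $\Lambda$ from the streams in $\mathcal T$ with weights $\alpha/k$. If BH
makes $r\ge1$ rejections, then by \eqref{dominate} its false discovery
proportion is at most $\Lambda_a$ with $a=\log\{k/(r\alpha)\}$.
Theorem~\ref{thm:main}, applied to the weights divided by $\lambda$, gives
\[
P(\mathrm{FDP}^*>\lambda)\le\alpha_0/\lambda+C(\alpha_0/\lambda)^{1+c}.
\]
Integrate this over $\lambda\in[\alpha_0,1]$, and use the bound $1$ on
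$[0,\alpha_0]$.
\end{proof}

Thus a target FDR $q$ is achieved, with discoveries that are never withdrawn, by
running BH at a level asymptotic to $q/\log(1/q)$ as $q\to0$. The same level
works for every number of streams and every correlation matrix.

\section{Examples}\label{sec:ex}

For independent streams with $\mu=0$ the limiting $p$-values are independent and
uniform, so Simes' test has size exactly $\alpha$. The leading term of
\eqref{main} is therefore best possible. The following examples address the
remainder in \eqref{main} and the logarithm in Corollary~\ref{cor:fdr}.

\subsection{Two negatively correlated streams}

Let $k=2$, $\mu=0$, $\theta_1=\theta_2=1$ and $\langle e_1,e_2\rangle=-\kappa$
with $0<\kappa<1$. Put $b=\log(1/\alpha)$, $b'=b+\log2$ and
$J(x)=P(\ell_1\ge x,\ \ell_2\ge b)$. By inclusion--exclusion and symmetry, the
size of Simes' test is $\alpha+J(b)-2J(b')$. By \eqref{wald} with $I=1$, the
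excess over $\alpha$ is
\[
\alpha\big\{\hP(\ell_2(\beta^{\sigma(b)})\ge b)
-\hP(\ell_2(\beta^{\sigma(b')})\ge b)\big\}.
\]
The second event is contained in the first, because the drift lowers stream~2.

Since $\kappa<1$, with positive probability $\log L_2(\cdot\,;\beta)$ stays
below $b$ until time $\sigma(b')$. Its subsequent maximum is its value at that
time plus an independent standard exponential variable. This maximum falls in
$[b+\kappa\sigma(b),\,b+\kappa\sigma(b'))$ with positive probability, and in
that case the first event occurs and the second does not. The size therefore
exceeds $\alpha$ for every $\alpha\in(0,1)$, and the remainder in \eqref{main}
cannot be deleted.

\subsection{Signals on separated time scales}

Take $k$ independent streams of type (a). Stream~1 is null, with $\mu_1=0$ and
$\theta_1=1$. For $i\ge2$ let $\mu_i=\theta_i=\delta^{i-1}$. Analyze the data at
the times $\delta^{1-2r}$, $r=1,\ldots,k$, and let $\delta\to0$.

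By Brownian scaling, at the $r$th analysis $p_1$ tends to the uniform variable
$p=e^{-\ell_1}$, the values $p_2,\ldots,p_r$ tend to $0$ in probability, and the
others tend to $1$. If $(r-1)\alpha/k<p<r\alpha/k$, the false discovery
proportion at that analysis is $1/r$ in the limit. Hence
\[
\liminf_{\delta\to0}E\,\mathrm{FDP}^*\ge\alpha_0\sum_{r=1}^k\frac1r,\qquad
\alpha_0=\alpha/k .
\]
For fixed $\alpha$ and $k\to\infty$, the right side is asymptotic to
$\alpha_0\log(1/\alpha_0)$. The leading term in Corollary~\ref{cor:fdr} is thus
sharp, and it is needed even when the streams are independent.

\section{Discussion}\label{sec:disc}

We have shown that Simes' test on always valid $p$-values from Gaussian streams
is valid to first order in $\alpha$, uniformly over the number of streams and
their correlations. Exact validity is false. Our constants have not been
optimized, so the theorem does not by itself give a useful numerical guarantee
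at $\alpha=.05$. Finding the exact worst-case size, or the best exponent $c$,
remains open.

The proof assumes known marginal variances and a covariance that is constant in
time. Constancy enters through Lemma~\ref{lem:loss} and through the copies in
\eqref{copies}. Other mixing distributions are covered by the argument of
Section~\ref{sec:proof} whenever the local regularity in Lemma~\ref{lem:loss},
the bound in Lemma~\ref{lem:window} and the sparseness of $\Lambda$ can be
verified, but we have not proved a bound that is uniform over all mixtures. For
i.i.d.\ observations that are not Gaussian, interleaved subsequences are a
natural substitute for the copies of Step~2. We know of no substitute for
Lemma~\ref{lem:loss}, and whether a dimension-free inequality holds in that
generality is an interesting question.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

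Bartroff, J. and Song, J. (2016). A rejection principle for sequential tests of
multiple hypotheses controlling familywise error rates. \emph{Scand. J.
Statist.} 43, 3--19.

Bartroff, J. and Song, J. (2020). Sequential tests of multiple hypotheses
controlling false discovery and nondiscovery rates. \emph{Sequential Anal.} 39,
65--91.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a
practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc.
B} 57, 289--300.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate
in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.

\emph{E-processes in a common filtration: a dependence structure for merging
p-values} (2026). arXiv:2612.26661.

Goeman, J. J. and Solari, A. (2010). The sequential rejection principle of
familywise error control. \emph{Ann. Statist.} 38, 3782--3810.

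Hankin, M. and Bartroff, J. (2024). Sequential FDR and pFDR control under
arbitrary dependence, with application to pharmacovigilance database monitoring.
arXiv:2406.01218.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of
significance. \emph{Biometrika} 75, 800--802.

Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence
structures. \emph{Biometrical J.} 25, 423--430.

Hommel, G. (1988). A stagewise rejective multiple test procedure based on a
modified Bonferroni test. \emph{Biometrika} 75, 383--386.

Johari, R., Koomen, P., Pekelis, L. and Walsh, D. (2022). Always valid
inference: continuous monitoring of A/B tests. \emph{Oper. Res.} 70, 1806--1821.

Lyu, C. and Wang, R. (2026). On the false discovery rate of one-sided p-values
under Gaussian dependence. arXiv:2611.19589.

Marcus, R., Peritz, E. and Gabriel, K. R. (1976). On closed testing procedures
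with special reference to ordered analysis of variance. \emph{Biometrika} 63,
655--660.

Neufeld, A., Dharamshi, A., Gao, L. L. and Witten, D. (2024). Data thinning for
convolution-closed distributions. \emph{J. Mach. Learn. Res.} 25.

Robbins, H. (1970). Statistical methods related to the law of the iterated
logarithm. \emph{Ann. Math. Statist.} 41, 1397--1409.

Siegmund, D. (1985). \emph{Sequential Analysis: Tests and Confidence Intervals}.
Springer, New York.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of
significance. \emph{Biometrika} 73, 751--754.

Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

Tavyrikov, Y., Goeman, J. J. and de Heide, R. (2025). Carefree multiple testing
with e-processes. arXiv:2501.19360.

Wang, H., Dandapanthula, S. and Ramdas, A. (2025). Anytime-valid FDR control
with the stopped e-BH procedure. arXiv:2502.08539.

Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values.
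\emph{J. Roy. Statist. Soc. B} 84, 822--852.

Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure
under Gaussian dependence. arXiv:2611.40273.

Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests.
arXiv:2611.02513.
\par}

\end{document}
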